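# A short proof of the Jahnke–Kartas theorem, without henselian rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnke and Kartas proved that an ultrapower of a perfectoid field carries a valuation with only unramified finite extensions, whose residue field is an elementary extension of the tilt. The known proof depends on Kuhlmann's model theory of tame fields, and through it on the generalized stability theorem and the henselian rationality theorem. We give a short proof from textbook valuation theory and model theory. A base change inside a saturated model removes the need for henselian rationality. It also reduces stability to a count of lattice points.

## 1. Introduction

A *perfectoid field* is a complete real-valued field $(K,v)$ with dense value group and residue characteristic $p>0$, such that Frobenius is surjective on $\mathcal O_K/p$. Its tilt is $K^\flat=\varprojlim_{x\mapsto x^p}K$. A finite extension of henselian fields is *unramified* if its residue extension is separable and has the same degree. We write $[x_n]$ for the class of a sequence in an ultrapower.

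**Theorem A** (Jahnke–Kartas [JK, Theorem 6.2.3]). *Let $(K,v)$ be a perfectoid field, let $0\ne\varpi\in\mathfrak m_K$, and let $U$ be a non-principal ultrafilter on $\mathbb N$. Let $w$ be the coarsest coarsening of $v_U$ on $K_U$ with $w\varpi>0$. Let $k_w$ be its residue field, with the valuation $\bar v$ induced by $v_U$.*

*(I) Every finite extension of $(K_U,w)$ is unramified.*

*(II) The map $\iota:(x_n)_n\mapsto \operatorname{res}_w[x_n]$ is an elementary embedding $(K^\flat,v^\flat)\to(k_w,\bar v)$.*

*(III) The equivalence $K_U\text{-fét}\simeq k_w\text{-fét}$ of categories of finite étale algebras restricts to $K\text{-fét}\simeq K^\flat\text{-fét}$. Thus the isomorphism $G_{K_U}\cong G_{k_w}$ of absolute Galois groups induces $G_K\cong G_{K^\flat}$.*

### Previous work

The hard part is (II). Jahnke and Kartas introduce a class of valued fields containing the perfectoid fields and show that it is elementary. They then prove an Ax–Kochen/Ershov principle for this class, relative to $\mathcal O/\varpi$ and the value group. That principle comes from Kuhlmann's relative embedding property for tame fields [K2]. This property in turn rests on two deep results: the generalized stability theorem [K1] and the henselian rationality theorem [K3].

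The expositions [A] and [GKS] follow this route, as does the extension to imperfect fields in [JS]. The two deep results have received second proofs, in [DHLY, Appendix] and [DL] respectively, using Hrushovski and Loeser's stable completions. The proof in [DL] goes through a structure theorem for curves that implies semistable reduction. There is also an account of tilting and of the Fontaine–Wintenberger theorem in continuous logic [RSS]. I know of no earlier proof of the first-order statement (II) that avoids henselian rationality.

### What is new

We prove all of Theorem A without using any of these results. There are three simplifications.

1. **Henselian rationality is not needed.** Its role is to handle immediate extensions of transcendence degree one. We change the base to a spherically complete subfield of a saturated model, after which the extension is no longer immediate (Proposition 5).
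2. **Stability is needed only over a spherically complete base.** There it follows by counting lattice points in a box (Lemma 2).
3. **No Ax–Kochen/Ershov principle for perfectoid fields is needed.** We place a copy of $k_w$ between $K^\flat$ and its own ultrapower (Proposition 6). This dispenses with the auxiliary elementary class.

Call a valued field *d-tame* if it is henselian and all its finite extensions are unramified. These are the tame fields with divisible value group. The first two points give a short proof of the following known case of Kuhlmann's theory. The third deduces (II) from it.

**Theorem B.** *Let $(A,u)\subseteq(L,u)$ be nontrivially valued d-tame fields of characteristic $p$, with residue fields $k_A\subseteq k_L$. Let $v$ be a refinement of $u$ on $L$. If $(k_A,\bar v)\preceq(k_L,\bar v)$, then $(A,v)\preceq(L,v)$.*

Several ingredients are borrowed, and are reproved here. The arguments for (I) and (III), and the view of $\iota$ as a diagonal embedding twisted by Frobenius, follow [JK]. Lemma 1 is classical; we use Ingleton's Hahn–Banach argument [I]. Comparing dimensions before and after reduction, as in Lemma 2, is a familiar idea in the theory of valued function fields [GMP]. Lemma 3, Lemma 4(i) and the reduction to steps of transcendence degree one follow Kuhlmann [K1, K2].

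## 2. Textbook facts

For a valued field $A$ we write $\mathcal O_A$, $\Gamma_A$, $k_A$ and $A^h$ for the valuation ring, value group, residue field and henselization. When a field $A$ carries several valuations, $Au$ denotes the residue field of $u$. In Sections 2–4 the default valuation is called $u$, and embeddings of valued fields respect it.

We use the language of rings with a predicate for the valuation ring. The three-sorted language has the same elementary embeddings. From model theory we need Łoś's theorem and the basic properties of saturated structures. From valuation theory we need the following facts; see [EP].

**(F1) The fundamental inequality.** Let $E/A$ be finite. Let $u_1,\dots,u_s$ be the extensions of $u$ to $E$, with henselizations $E_i^h$, ramification indices $e_i$ and residue degrees $f_i$. Then
$$[E:A]=\sum_i[E_i^h:A^h],\qquad [E_i^h:A^h]\ge e_if_i .$$
The field $A$ is *defectless* if equality always holds. This is so in residue characteristic $0$. A composite of two defectless valuations is defectless. A composite is henselian if and only if both constituents are.

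**(F2) Hensel's lemma.** Let $A$ be henselian. Passing to residue fields is an equivalence between finite unramified extensions of $A$ and finite separable extensions of $k_A$. If $A'/A$ is finite unramified and $M\supseteq A$ is henselian, then every $k_A$-embedding $k_{A'}\to k_M$ lifts to an $A$-embedding $A'\to M$.

**(F3) Gauss valuations.** Let $x=(x_1,\dots,x_d)$ lie in a valued extension of $B$. Call $x$ *residually independent* if the $x_j$ are units whose residues are algebraically independent over $k_B$. Call it *value independent* if the $u(x_j)$ are $\mathbb Z$-linearly independent modulo $\Gamma_B$. In both cases
$$u\Big(\sum_I b_Ix^I\Big)=\min_I u(b_Ix^I)\qquad(b_I\in B).$$
In the first case $B(x)$ has value group $\Gamma_B$ and residue field $k_B(\bar x)$. In the second it has value group $\Gamma_B\oplus\bigoplus_j\mathbb Z\,u(x_j)$ and residue field $k_B$.

A henselian field is d-tame exactly when it is defectless, with divisible value group and perfect residue field. A d-tame field is perfect. Being d-tame is a first-order property. Besides henselianity, it says that each simple extension of degree $n$ contains a root of a monic polynomial of degree $n$ over $\mathcal O$ with irreducible separable reduction.

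A valued field $B$ is *spherically complete* if every chain of balls $\{b\in B:u(b-c)\ge\gamma\}$, with $c\in B$ and $\gamma\in\Gamma_B$, has a common point. Allowing $\gamma$ to lie in a larger ordered group changes nothing, because between two distinct nested balls of that kind there is an ordinary ball.

## 3. Function fields over a spherically complete field

In this section $B$ is spherically complete, of any characteristic, and $\Gamma_B$ is divisible.

A *norm* on a $B$-vector space $V$ is a map $\nu:V\to\Lambda\cup\{\infty\}$, where $\Lambda\supseteq\Gamma_B$ is an ordered abelian group, such that
$$\nu(z)=\infty\iff z=0,\qquad \nu(bz)=u(b)+\nu(z),\qquad \nu(z+z')\ge\min(\nu z,\nu z').$$
Vectors $z_i$ are *orthogonal* if $\nu(\sum b_iz_i)=\min\nu(b_iz_i)$ for all $b_i\in B$.

**Lemma 1.** *In a finite-dimensional normed $B$-vector space $V$, every nonzero vector $e$ belongs to an orthogonal basis.*

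*Proof.* We construct a linear form $\lambda:V\to B$ with $\lambda(e)=1$ and $\nu(\lambda(z)e)\ge\nu(z)$ for all $z$. Suppose it is defined on a subspace $W\ni e$, and let $y\notin W$. Consider the balls
$$\{c\in B: u(c-\lambda(z))\ge\nu(y-z)-\nu(e)\},\qquad z\in W.$$
They form a chain, since
$$u(\lambda(z)-\lambda(z'))+\nu(e)\ge\nu(z-z')\ge\min(\nu(y-z),\nu(y-z')).$$
Taking $\lambda(y)$ to be a common point extends $\lambda$ to $W+By$. After finitely many steps, $\lambda$ is defined on $V$.

For $z\in\ker\lambda$ we have $\nu(be+z)\le\nu(be)$, and hence $\nu(be+z)=\min(\nu(be),\nu(z))$. Now apply induction on the dimension to $\ker\lambda$. ∎

**Lemma 2.** *If $x=(x_1,\dots,x_d)$, with $d\ge0$, is value independent or residually independent over $B$, then $B(x)$ is defectless.*

*Proof.* Let $E/B(x)$ have degree $n$, and use the notation of (F1). We must show that $n\le\sum e_if_i$.

Suppose first that $x$ is value independent. Then $B(x)$ has residue field $k_B$ and value group $\Gamma_B\oplus\mathbb Z^d$. The value group of $u_i$ is $\Gamma_B\oplus\Lambda_i$, where $\mathbb Z^d\subseteq\Lambda_i\subseteq\mathbb Q^d$ and $[\Lambda_i:\mathbb Z^d]=e_i$.

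Put $\nu=\min_iu_i$. This is a norm on $E$ with values in $\Gamma_B\oplus\mathbb Q^d$. Let $T^n+a_1T^{n-1}+\dots+a_n$ be the characteristic polynomial of $z\in E^\times$ over $B(x)$. The values of its roots are the $u_i(z)$, so the Newton polygon gives
$$\nu(z)=\min_j u(a_j)/j. \tag{1}$$

Choose a basis $y_1,\dots,y_n$ of $E/B(x)$. After multiplying it by a common denominator, we may assume that multiplication by each $y_l$ has its matrix entries in $B[x]$. Let the integer $C$ bound their degrees. Let $V_N$ be the $B$-span of the elements $x^Iy_l$ with $I\in\{0,\dots,N-1\}^d$. It has dimension $nN^d$.

For $0\ne z\in V_N$, the coefficient $a_j$ is a polynomial of degree less than $j(N+C)$ in each variable. By (1) and (F3), the $\mathbb Q^d$-component of $\nu(z)$ lies in the box $[0,N+C)^d$.

Take an orthogonal basis of $V_N$. Rescale it so that the value of each basis vector has $\Gamma_B$-component zero, and so is a point $q$ of the box. By orthogonality, the basis vectors of value $q$ have $k_B$-linearly independent images in
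$$\bigoplus_i\ \{z\in E:u_i(z)\ge q\}\big/\{z\in E:u_i(z)>q\}.$$
The $i$-th summand has dimension $f_i$ if $q\in\Lambda_i$, and is zero otherwise. The lattice $\Lambda_i$ has $e_i(N+C)^d$ points in the box. Summing over $q$ gives
$$nN^d\le (N+C)^d\sum_ie_if_i .$$
Letting $N\to\infty$ finishes this case.

Now suppose that $x$ is residually independent. Let $\rho$ be the lexicographic monomial valuation $k_B(\bar x)^\times\to\mathbb Z^d$, which is trivial on $k_B$. The composite $u'$ of $u$ and $\rho$ induces the original valuation on $B$, and $x$ is value independent for $u'$. Every extension of $u'$ to $E$ is the composite of some $u_i$ with an extension $\rho_{ij}$ of $\rho$ to $Eu_i$. The first case and (F1) give
$$n\le\sum_ie_i\sum_je(\rho_{ij}/\rho)f(\rho_{ij}/\rho)\le\sum_ie_if_i. \qquad ∎$$

**Lemma 3.** *Suppose that $k_B$ is perfect. Let $E$ be a valued field finite over $B(x)$, where either*

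*(a) $x$ is a residually independent tuple, or*

*(b) $x$ is a single nonzero element with $u(x)\notin\Gamma_B$.*

*Let $M\supseteq B$ be a nontrivially valued d-tame field. Then every $k_B$-embedding $\sigma:k_E\to k_M$ lifts to a $B$-embedding of $E$ into an elementary extension $M'$ of $M$.*

*Proof.* In case (a), $\Gamma_E=\Gamma_B$ and $k_E/k_B$ is finitely generated. Let $y$ lift a separating transcendence basis of $k_E/k_B$. Let $y'$ lift $\sigma(\bar y)$ to $M'=M$.

In case (b), $\Gamma_E/\Gamma_B$ is torsion-free and contains $\mathbb Z$ with finite index, so it is infinite cyclic. Choose $y\in E$ whose value generates it. The order on $\Gamma_M$ is dense without endpoints. Hence some $M'\succeq M$ contains an element $y'$ whose value lies outside $\Gamma_B$ and realizes the same cut in $\Gamma_B$ as $u(y)$. Since $\Gamma_B$ is divisible, this cut determines the order on $\Gamma_B\oplus\mathbb Z\,u(y)$.

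In both cases (F3) shows that $y\mapsto y'$ defines an embedding $B(y)\to M'$ compatible with $\sigma$. It extends to $B(y)^h$. By the choice of $y$, the finite extension $E^h/B(y)^h$ has ramification index one and separable residue extension. By Lemma 2 and (F1), it is unramified. Apply (F2). ∎

## 4. Proof of Theorem B

In this section all fields have characteristic $p$.

**Lemma 4.** *Let $L$ be d-tame and let $B\subseteq L$ be a subfield.*

*(i) If $B$ is relatively algebraically closed in $L$ and $k_L/k_B$ is algebraic, then $k_B=k_L$ and $B$ is d-tame.*

*(ii) Let $\Gamma\subseteq\Gamma_L$ be a divisible subgroup, and suppose that $B$ is maximal among the subfields of $L$ with value group $\Gamma$. Then $k_B=k_L$. If $L$ is $|\Gamma|^+$-saturated, then $B$ is spherically complete.*

By Zorn's lemma, every subfield with value group $\Gamma$ lies in a maximal one.

*Proof.* (i) The field $B$ is perfect and henselian. So $k_L/k_B$ is separable, and Hensel's lemma in $L$ gives $k_B=k_L$.

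Let $B^{\rm ur}\subseteq L^{\rm alg}$ be the maximal unramified extension of $B$. The compositum $LB^{\rm ur}$ has residue field $k_L^{\rm alg}$. As $L$ is d-tame, (F2) gives $LB^{\rm ur}=L^{\rm alg}$. But $L$ and $B^{\rm alg}$ are linearly disjoint over $B$, since $B$ is perfect and relatively algebraically closed in $L$. Hence $B^{\rm ur}=B^{\rm alg}$.

(ii) Since $\Gamma$ is divisible, maximality makes $B$ relatively algebraically closed in $L$. By (F3), it also makes $k_L/k_B$ algebraic. Thus $k_B=k_L$ and $B$ is d-tame, by (i).

Suppose that $L$ is $|\Gamma|^+$-saturated and that some chain of balls in $B$ has empty intersection. Distinct balls in the chain have distinct radii, so there are at most $|\Gamma|$ of them. By saturation, some $c\in L$ lies in all the corresponding balls of $L$. Any $b\in B$ lies outside some ball of the chain, with centre $b'\in B$ say. Therefore
$$u(c-b)=u(b'-b)\in\Gamma .$$

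Now let $\beta\in B^{\rm alg}$. The unramified extension $B(\beta)/B$ has a basis $1=z_1,z_2,\dots,z_m$ whose residues are linearly independent over $k_B=k_L$. Writing $\beta=\sum b_iz_i$, we get
$$u(c-\beta)=\min\big(u(c-b_1),u(b_2),\dots,u(b_m)\big)\in\Gamma .$$
Factoring polynomials into linear factors shows that $B(c)$ has value group $\Gamma$. Since $c\notin B$, this contradicts maximality. ∎

**Proposition 5.** *Let $A\subseteq L$ and $A\subseteq M$ be nontrivially valued d-tame fields, with $M$ being $|L|^+$-saturated. Then every $k_A$-embedding $\sigma:k_L\to k_M$ lifts to an $A$-embedding $L\to M$.*

*Proof.* **Step 1.** Let $E\subseteq L$ be finite over $A(x)$, where either

- (a) $x$ is a residually independent tuple, or
- (b) $x$ is a single transcendental element and $k_E=k_A$.

We claim that $\sigma|_{k_E}$ lifts to an $A$-embedding of $E$ into an elementary extension of $M$.

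Regard the valued fields $A,E,M$, their residue fields, the two inclusions of $A$, and $\sigma|_{k_E}$ as a single many-sorted structure. Take an $|A|^+$-saturated elementary extension $(A^*,E^*,M^*,\sigma^*)$. By Lemma 4(ii), there is a spherically complete field $B$ with
$$A\subseteq B\subseteq A^*,\qquad \Gamma_B=\Gamma_A,\qquad k_B=k_{A^*}.$$
The compositum $EB\subseteq E^*$ is finite over $B(x)$. We check that Lemma 3 applies to it.

In case (a), the algebraic independence of $\bar x$ over $k_A$ is expressed by first-order formulas, one for each degree. So $\bar x$ is algebraically independent over $k_{A^*}=k_B$. This is case (a) of Lemma 3.

In case (b), elementarity gives $x\notin A^*$ and $k_{E^*}=k_{A^*}=k_B$. By Lemma 1, the plane $B+Bx$, normed by $u$, has an orthogonal basis $1,y$. Suppose that $u(y)\in\Gamma_B$, and rescale $y$ so that $u(y)=0$. Then $\bar y\in k_B$, so $u(y-b)>0$ for some $b\in B$. This contradicts orthogonality. Hence $u(y)\notin\Gamma_B$. Since $B(x)=B(y)$, this is case (b) of Lemma 3.

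Lemma 3 now gives a $B$-embedding of $EB$ into an elementary extension of $M^*$, compatible with $\sigma^*$. Its restriction to $E$ proves the claim.

**Step 2.** Let $E\subseteq L$ be a directed union of fields as in Step 1. An $A$-embedding $E\to M$ lifting $\sigma|_{k_E}$ is a solution of a set of formulas with at most $|L|$ variables and parameters. By Step 1, this set is finitely satisfiable in $M$. By saturation, it has a solution in $M$.

**Step 3.** Let $T\subseteq L$ lift a transcendence basis of $k_L/k_A$. Let $L_0$ be the relative algebraic closure of $A(T)$ in $L$. By Lemma 4(i), every relatively algebraically closed subfield $L'\supseteq L_0$ of $L$ is d-tame, with residue field $k_L$.

The field $L_0$ is a directed union of extensions of type (a), so $\sigma$ lifts to $L_0$. By Zorn's lemma, extend this lift maximally among such subfields $L'$. Suppose that $x\in L\setminus L'$. The relative algebraic closure of $L'(x)$ in $L$ is a directed union of extensions of $L'$ of type (b). Steps 1 and 2, with $L'$ in place of $A$, extend the embedding to it. This contradicts maximality, so $L'=L$. ∎

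Case (b) of Step 1 includes the immediate extensions, for which earlier proofs use henselian rationality. In that case $B$ contains a best approximation to $x$, and its distance to $x$ is a new value.

*Proof of Theorem B.* We use Robinson's test. Consider all structures $(A,u,v)$ in which $u$ is nontrivial and d-tame and $v$ refines $u$. Call an embedding between them *good* if the induced embedding of the valued fields $(k_A,\bar v)$ is elementary. We show by induction on $\varphi$ that all good embeddings preserve and reflect the formula $\varphi$. Only the reflection of an existential quantifier needs an argument.

Let $A\subseteq L$ be good, and suppose that $L\models\varphi(a,b)$ with $a$ in $A$. Take an $|L|^+$-saturated $M\succeq(A,u,v)$. By saturation, there is an elementary embedding $\sigma:(k_L,\bar v)\to(k_M,\bar v)$ over $k_A$. Proposition 5 lifts it to an $A$-embedding $h:(L,u)\to(M,u)$.

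The ring $\mathcal O_v$ is the preimage of $\mathcal O_{\bar v}$ in $\mathcal O_u$. So $h$ also respects $v$, and is good. By induction $M\models\varphi(a,h(b))$. Since $A\preceq M$, we get $A\models\exists y\,\varphi(a,y)$. ∎

## 5. Ultrapowers in characteristic $p$

On the ultrapower of a real-valued field we write $v$ for $v_U$. It takes values in $\mathbb R_U$. Let $\Delta$ be the convex subgroup of infinitesimal values, and let $w$ be the coarsening of $v$ by $\Delta$. This is the valuation $w$ of Theorem A, whatever the choice of $\varpi$.

**Proposition 6.** *Let $F$ be a perfect field of characteristic $p$ with a nontrivial henselian valuation $v:F^\times\to\mathbb R$.*

*(i) If $u$ is the coarsening of $v$ on $F_U$ by a nonzero convex subgroup $H$, then $(F_U,u)$ is d-tame.*

*(ii) The map $a\mapsto\operatorname{res}_w[a^{1/p^n}]$ is an elementary embedding $(F,v)\to(F_Uw,\bar v)$.*

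*Proof.* (i) The valuation $u$ is henselian because $v$ is. As $F_U$ is perfect, a finite extension has the form $F_U[X]/(f)$, where $f=[f_n]$ and each $f_n\in\mathcal O_F[X]$ is monic, irreducible and separable.

Replacing the coefficients of $f_n$ by their $p$-th roots divides $v(\operatorname{disc}f_n)$ by $p$. It does not change the extension of $F$ defined by $f_n$, because $F(\alpha^{1/p})=F(\alpha)$ for algebraic $\alpha$. Choose $[\varepsilon_n]\in H$ with all $\varepsilon_n>0$. By repeating the replacement, we may assume that $v(\operatorname{disc}f_n)\le\varepsilon_n$ for all $n$.

Then $\operatorname{disc}f$ is a unit for $u$. So the reduction of $f$ is separable, and it is irreducible by Hensel's lemma. The extension is unramified.

(ii) Each map $a\mapsto a^{1/p^n}$ is an automorphism of $(F,\mathcal O_F)$. By Łoś's theorem,
$$j:(F,v)\to(F_U,v),\qquad j(a)=[a^{1/p^n}],$$
is elementary. The valuation $w$ is trivial on $j(F)$. Let $A\supseteq j(F)$ be maximal among the subfields of $F_U$ on which $w$ is trivial. By (i) and Lemma 4(ii) with $\Gamma=0$, the residue map is an isomorphism
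$$\operatorname{res}_w:(A,v)\xrightarrow{\ \sim\ }(F_Uw,\bar v).$$
It therefore suffices to show that $(A,v)\preceq(F_U,v)$, since then $j(F)\preceq A$.

Choose a positive $\gamma\in\Gamma_F$, and let $H$ be the convex subgroup generated by $[p^{-n}\gamma]$. Then $0\ne H\subsetneq\Delta$, as $[np^{-n}\gamma]\in\Delta\setminus H$. Let $u$ be the coarsening of $v$ by $H$. By (i), $(F_U,u)$ is d-tame.

The subfield $(A,u)\cong(F_Uw,\bar u)$ is henselian, has value group $\Delta/H\ne0$, and has the same residue field as $(F_U,u)$. It is also d-tame. Indeed, an extension $\ell$ of degree $m$ of the perfect field $F_Uw$ lifts to an extension of $F_U$ of degree $m$. The $u$-residue field of this lift is separable of degree $m$ over $F_Uu$, and it is the $\bar u$-residue field of $\ell$.

Theorem B, applied with equal residue fields, gives $(A,v)\preceq(F_U,v)$. ∎

## 6. Proof of Theorem A

Put $F=K^\flat$, and write $v$ also for $v^\flat$. We need only the basic properties of the tilt [S, Lemma 3.4]:

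- $F$ is a perfect complete real-valued field of characteristic $p$, with the same value group as $K$.
- The map $\sharp:F\to K$, $(x_n)_n\mapsto x_0$, is multiplicative and preserves values.
- For $t\in F^\times$ with $0<v(t)\le v(p)$, it induces a ring isomorphism $\mathcal O_F/t\cong\mathcal O_K/t^\sharp$.

Fix such a $t$. We may take $\varpi=t^\sharp$ and normalize $v(\varpi)=1$.

### Part (II)

Taking ultrapowers gives $(\mathcal O_F)_U/t\cong(\mathcal O_K)_U/\varpi$. On each side, the nilradical is the image of $\mathfrak m_w$, and the quotient by it is $\mathcal O_{\bar v}$. Passing to fraction fields, we obtain an isomorphism
$$(F_Uw,\bar v)\cong(k_w,\bar v),\qquad \operatorname{res}_w[a_n]\mapsto\operatorname{res}_w[a_n^\sharp]. \tag{2}$$
If $a=(x_n)_n\in F$, then $(a^{1/p^n})^\sharp=x_n$. So $\iota$ is the elementary embedding of Proposition 6(ii), followed by (2). ∎

### Part (I)

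In characteristic $p$ this is Proposition 6(i), so assume that $\operatorname{char}K=0$.

The valuation $w$ is henselian, and $k_w$ is perfect by (2). The value group of $w$ is divisible: given a value $[\gamma_n]$ and $m\ge1$, density gives $\delta_n\in\Gamma_K$ with $m\delta_n-\gamma_n\to0$. It remains to show that $w$ is defectless.

Let $w_0$ be the coarsening of $v$ by the convex subgroup of finite values. It has residue characteristic $0$, so it is defectless. The valuation $\bar w$ induced by $w$ on $K_Uw_0$ has value group $\mathbb R$, via the standard part.

We claim that $\bar w$ is spherically complete. Since the radii are real, it suffices to consider a decreasing sequence of balls, with radii $r_i$ and centres represented by $c_i\in K_U$. The countably many conditions
$$v(c-c_i)\ge r_i-1/m\qquad(i,m\ge1)$$
are finitely satisfiable, by taking $c=c_l$ for large $l$. By $\aleph_1$-saturation of the ultrapower, some $c$ satisfies all of them. Its residue lies in every ball, which proves the claim.

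By Lemma 2 with $d=0$, the valuation $\bar w$ is defectless. Hence so is the composite $w$. ∎

### Part (III)

**Lemma 7.** *Let $g,h\in\mathcal O_K[X]$ be monic of degree $d\ge1$, and let $q=p^m$ with $m\ge0$. Suppose that the coefficients of $g$ are congruent modulo $\varpi$ to the $q$-th powers of those of $h$. If $v(\operatorname{disc}g)<1/d$, then $K[X]/(g)\cong K[X]/(h)$ as $K$-algebras.*

*Proof.* Since $\operatorname{disc}g\equiv(\operatorname{disc}h)^q \pmod\varpi$, we have $q\,v(\operatorname{disc}h)=v(\operatorname{disc}g)<1/d$. So both polynomials are separable. Distinct roots $\alpha,\alpha'$ of $g$, and distinct roots $\beta,\beta'$ of $h$, satisfy
$$v(\alpha-\alpha')<1/d,\qquad v(\beta^q-\beta'^q)=q\,v(\beta-\beta')<1/d .$$

For a root $\beta$ of $h$ we have $g(\beta^q)\equiv h(\beta)^q=0\pmod\varpi$. Hence some root $\alpha$ of $g$ satisfies $v(\beta^q-\alpha)\ge1/d$. By the displayed inequalities, $\alpha$ is unique and $\beta\mapsto\alpha$ is injective. The group $G_K$ preserves $v$, so this is a $G_K$-equivariant bijection between the two sets of roots. The two étale algebras are therefore isomorphic. ∎

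By (I) and (F2), we have an equivalence $K_U\text{-fét}\simeq k_w\text{-fét}$. It sends $K_U[X]/(g)$ to $k_w[X]/(\bar g)$ whenever $g\in\mathcal O_w[X]$ is monic with unit discriminant.

The embeddings $K\to K_U$ and $\iota:F\to k_w$ are elementary, hence regular. So base change along each is fully faithful on finite étale algebras. We must show that the two essential images correspond. All the functors preserve finite products, so it suffices to consider field extensions of $F$ and of $K$.

Let $f\in\mathcal O_F[X]$ be monic and separable. Let $f_n\in\mathcal O_K[X]$ be obtained by applying $a\mapsto(a^{1/p^n})^\sharp$ to its coefficients. For large $n$, reduction modulo $\varpi$ gives
$$v(\operatorname{disc}f_n)=p^{-n}v(\operatorname{disc}f).$$
By Lemma 7, the algebras $K[X]/(f_n)$ are eventually isomorphic to a single étale algebra $K_f$. Hence $K_U[X]/([f_n])\cong K_f\otimes_KK_U$. The polynomial $[f_n]$ has unit discriminant for $w$ and reduces to $\iota(f)$. Thus the equivalence matches
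$$K_f\otimes_KK_U\quad\text{with}\quad \big(F[X]/(f)\big)\otimes_Fk_w .$$
Every finite extension of $F$ has the form $F[X]/(f)$. It remains to show that every finite extension $K'/K$, of degree $d$ say, has the form $K_f$.

By (I), $K'_U/K_U$ is unramified for $w$. Choose a generator of the residue extension. Replacing it by its inverse if necessary, we may lift it to $\alpha=[\alpha_n]\in K'_U$ with $v(\alpha)\ge0$. The minimal polynomial of $\alpha$ has degree $d$, coefficients in $(\mathcal O_K)_U$, and separable reduction modulo $\mathfrak m_w$. So its discriminant has infinitesimal value.

By Łoś's theorem, some $\alpha_n$ generates $K'$ and has minimal polynomial $g\in\mathcal O_K[X]$ with $v(\operatorname{disc}g)<1/d$. Choose a monic $f\in\mathcal O_F[X]$ with $f_0\equiv g\pmod\varpi$. Then $v(\operatorname{disc}f)=v(\operatorname{disc}g)$, so $f$ is separable. Lemma 7, with $h=f_n$ and $q=p^n$, gives $K'\cong K_f$.

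So the essential images correspond. Equivalently, $G_{K_U}\cong G_{k_w}$ identifies the kernels of the surjective restriction maps to $G_K$ and to $G_F$. It therefore induces $G_K\cong G_{K^\flat}$. This completes the proof of Theorem A. ∎

**Remark.** Proposition 6 does not require completeness, so it also gives the application highlighted in [JK]. Let $F\subseteq F'$ be the perfect hulls of $\mathbb F_p(t)^h$ and $\mathbb F_p((t))$. Then $\mathcal O_F/t=\mathcal O_{F'}/t$, and so $F_Uw=F'_Uw$ as in (2). Both fields embed elementarily and compatibly in this valued field. Hence $F\preceq F'$.
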